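# Shortest Kronecker representations of Ising Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1-d Ising Hamiltonian can be written as a diagonal matrix built from Kronecker sums and Kronecker products. Here we ask how few Kronecker products such a formula can contain. With arbitrary nonzero bonds and arbitrary fields, the open chain of $n\ge4$ spins needs exactly $n-1$ products and the closed chain exactly $n$. If similarity transformations are allowed, the zero-field open chain with generic bonds needs exactly $\lfloor n/2\rfloor$. Our main result holds on every lattice: a Hamiltonian with $m$ generic couplings needs at least $m/(3\log_2^2(6m))$ products, whatever the similarity transformation. One product per coupling is therefore optimal up to a factor of order $\log^2m$, and one logarithm cannot be removed. For the long-range chain and the Sherrington–Kirkpatrick model, this raises the lower bound from order $n$ to order $n^2/\log^2n$.

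## 1. Introduction

Much of the progress on the Ising model [1] has come from finding a good matrix in which to store its microstates. The transfer matrix of Kramers and Wannier [2] led to Onsager's solution in two dimensions [3]. Magare, Roy and Srivastava [4] took a more direct route for the 1-d model. They listed all the energies in one diagonal matrix, assembled from $2\times2$ matrices by Kronecker sums, Kronecker products and similarity transformations. They did not determine whether their formulas are the shortest possible.

Sums of Kronecker products are widely used. Spin Hamiltonians are usually written with one product per interaction [5], and Gelß et al. give such a form for the Ising ring in a field [6]. Shorter forms are sought in numerical analysis [7] and in quantum dynamics [8], because the number of products controls the cost of applying the operator. Compact matrix product operators are also known [9], but their size is a different quantity.

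The least number of products is a tensor rank, and the standard lower bounds for it [10] are weak here. For $n$ spins and $m$ couplings, counting parameters gives $m/(n+1)$. Reshaping the tensor into a matrix, or eliminating one product per spin, gives $O(n)$ for pair interactions. We know of no earlier bound beyond $O(n)$ for any pair Hamiltonian, although there can be $n(n-1)/2$ couplings.

Our aim is to close this gap up to logarithms, and to find the exact answer for the chains of [4]. Logarithms are to base 2 throughout. The main result, Theorem 4, is that **an Ising Hamiltonian with $m$ generic couplings needs at least**

$$
\frac{m}{3\log^2(6m)}
$$

**Kronecker products, in every ordering of its microstates.** The bound does not involve the number of spins, the lattice or the range of the interaction.

It comes from a bound on the dimension of a linear space of tensors of small rank. For matrices this is Flanders' theorem [11]. Briët proved a version for the analytic rank of tensors of fixed order [12]. Our bound is independent of the order, and its main tool is the splitting theorem of Lovitz and Petrov [13].

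The table gives the results for nearest-neighbour chains with $n\ge4$. The last two columns show the least possible number of products.

| Model | Products in [4] | Original order, any nonzero couplings | Any order, generic couplings |
|---|---|---|---|
| Free spins in a field | $n$ | $n$ | $\lceil n/2\rceil$ |
| Open chain | $n-1$ | $n-1$ | $\lfloor n/2\rfloor$ |
| Closed chain | $n$ | $n$ | $\lfloor n/2\rfloor$ or $\lfloor n/2\rfloor+1$ |
| Open chain in a field | $2n-1$ | $n-1$ | between $n/2$ and $n-1$ |
| Closed chain in a field | $2n$ | $n$ | between $n/2$ and $n$ |

Section 2 collects definitions and the splitting theorem. Section 3 proves the main bound for general spin interactions. Section 4 treats free spins in a magnetic field and proves a second bound, with no logarithmic loss. Section 5 applies these results to open, closed and long-range chains.

## 2. Preliminaries

Let $S=\operatorname{diag}(1,-1)$, let $I$ be an identity matrix, and let $S_i$ be $S$ acting on site $i$. The Kronecker sum is $A\oplus B=A\otimes I+I\otimes B$, so a Kronecker sum of $r$ matrices counts as $r$ Kronecker products. A diagonal $2^n\times2^n$ matrix is a polynomial in $S_1,\dots,S_n$ of degree at most one in each variable. We may differentiate this polynomial and substitute complex numbers into it.

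More generally, we work in $(\mathbb C^q)^{\otimes n}$. Diagonal $2\times2$ factors correspond to $q=2$, and arbitrary $2\times2$ factors to $q=4$. A *product* is a nonzero tensor

$$
t=w\,v_1\otimes\cdots\otimes v_n .
$$

We normalize each *factor* $v_i$ so that its first nonzero coordinate is 1, and call $w$ the *weight*. For $q=2$ we use the basis $(S,I)$, so a factor is either $I$ or $S-\lambda I$.

Let $R(H)$ be the least number of products with sum $H$. If $H$ is diagonal, non-diagonal factors do not help, since we can take the diagonal part of each factor. For diagonal $H$ we also put

$$
R_*(H)=\min\{R(M^{-1}HM):\ M^{-1}HM\text{ is diagonal}\}.
$$

This is the minimum of $R$ over all reorderings of the microstates. It includes the similarity transformations used in [4].

We consider families

$$
H(J)=J_1P_1+\cdots+J_mP_m, \tag{1}
$$

where the $P_e$ are linearly independent and have algebraic coordinates. For an *Ising Hamiltonian*, the $P_e$ are distinct monomials in the spins, up to sign. Fields count as couplings. Reordering the microstates turns such a family into another family (1) whose $P_e$ have entries $\pm1$.

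The couplings $J$ are *generic* if they are algebraically independent over $\mathbb Q$. Almost every real $J$ is generic, so random couplings with a joint density are generic with probability one.

Let $K_J$ be the algebraic closure of $\mathbb Q(J)$ in $\mathbb C$. We use two standard facts.

* By the Nullstellensatz, $H(J)$ has a shortest representation whose weights and factors have coordinates in $K_J$.
* If $J$ and $J'$ are generic, some isomorphism $K_J\to K_{J'}$ fixes $\overline{\mathbb Q}$ and sends $J$ to $J'$. Hence $R(H(J))=R(H(J'))$.

The *number of parameters* in a collection of numbers means the transcendence degree over $\mathbb Q$ of the field they generate. It is subadditive under unions.

Finally, a list of nonzero vectors *splits* if it can be divided into two nonempty parts whose spans meet only in zero.

**Splitting theorem** (Lovitz and Petrov [13]). *Let $E$ be a list of at least two products in $V_1\otimes\cdots\otimes V_b$, with $b\ge2$. Suppose their $j$-th factors span a space of dimension $d_j$. If $\dim\operatorname{span}E\le\sum_j(d_j-1)$, then $E$ splits.*

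Call an identity $t_1+\cdots+t_N=0$ among products *minimal* if no proper nonempty subsum vanishes. For a set $A$ of sites, write $t_p^A=\bigotimes_{i\in A}v_{p,i}$, and let $r(A)$ be the dimension of the span of $t_1^A,\dots,t_N^A$.

**Lemma 1.** *In a minimal identity, any disjoint sets of sites $A_1,\dots,A_b$ satisfy*

$$
\sum_{j=1}^b\bigl(r(A_j)-1\bigr)\le N-2. \tag{2}
$$

*Proof.* If the products split, each part would sum to zero. So they do not split, and their span has dimension at most $N-1$. Apply the splitting theorem with each $A_j$ as one tensor factor and the remaining sites as a further, possibly one-dimensional, factor. ∎

## 3. Representing general spin interactions

A single product on $n$ spins has $n+1$ parameters. This is why direct counting loses a factor of $n$. We show that the products in a shortest representation of (1) carry only a polylogarithmic number of parameters each, on average.

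**Case 1. A product in a given span**

Consider two spins. The products $(S_1-\lambda)(S_2-\mu)$ have two free parameters, and together they span a space of dimension four. In general, each free factor doubles the dimension.

**Lemma 2.** *Let $F\subset\mathbb C$ be a countable field. Let $U$ be a space of tensors of dimension $r$, spanned by tensors with coordinates in $F$. If $t=\bigotimes_i v_i\in U$, then the coordinates of the $v_i$ have transcendence degree at most $(q-1)\log r$ over $F$.*

*Proof.* For a set $D$ of sites, let $U_D$ consist of the tensors in $U$ that have $v_i$ as a tensor factor at every site $i\in D$. This space contains $t$. It is defined over the field $F_D$ generated over $F$ by the coordinates of these $v_i$.

Start with $D=\varnothing$. As long as some site $i\notin D$ satisfies

$$
\dim U_{D\cup\{i\}}\le\tfrac12\dim U_D,
$$

add it to $D$. The process stops with $|D|\le\log r$, so $F_D$ has transcendence degree at most $(q-1)\log r$ over $F$.

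Now let $i\notin D$. The tensors in $U_D$ with factor $v_i$ at site $i$ form a subspace of more than half the dimension of $U_D$. No other normalized vector has this property, because the subspaces belonging to two different vectors meet only in zero. Hence every automorphism of $\mathbb C$ that fixes $F_D$ also fixes $v_i$. The coordinates of $v_i$ are therefore algebraic over $F_D$. ∎

**Case 2. A vanishing sum of products**

For any product $T$ on the sites $2,\dots,n$, we have

$$
(S_1+a)T+(S_1+b)T-(2S_1+a+b)T=0.
$$

The common factor $T$ can contain many parameters, but the rest of the identity contains few. The same is true of every minimal identity. Call a site *active* if the factors of the products at that site are not all equal.

**Lemma 3.** *In a minimal identity with $N$ products, the weights and the factors at active sites contain at most $2(q-1)N\log^2(2N)$ parameters.*

*Proof.* Put $\ell=\log N\ge1$. An active site has $r(\{i\})\ge2$, so by (2) there are at most $N-2$ active sites. If there are none, only the $N$ weights remain and we are done.

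Let $A$ be a nonempty set of active sites and $Y\subseteq\{1,\dots,N\}$. Let $(q-1)\tau(Y,A)$ be the number of parameters in the factors $v_{p,i}$ with $p\in Y$ and $i\in A$. Let $T(A)$ be the maximum of $\tau(B,A)$ over the sets $B$ for which the tensors $t_p^A$, $p\in B$, are linearly independent.

For nonempty $Y$, choose $B\subseteq Y$ giving a basis of the span of the $t_p^A$ with $p\in Y$. Apply Lemma 2 to each $p\in Y\setminus B$, with $F$ generated by the factors of the basis. This gives

$$
\tau(Y,A)\le T(A)+(|Y|-1)\ell. \tag{3}
$$

Suppose $A$ is divided into two nonempty parts $A'$ and $A''$. A set $B$ that is independent on $A$ has at most $r(A)$ elements, and $\tau(B,A)\le\tau(B,A')+\tau(B,A'')$. Applying (3) to both parts gives

$$
T(A)\le T(A')+T(A'')+2\bigl(r(A)-1\bigr)\ell. \tag{4}
$$

For a single active site,

$$
T(\{i\})\le r(\{i\})\le2\bigl(r(\{i\})-1\bigr). \tag{5}
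$$

Divide the set $A_0$ of all active sites into two nearly equal parts, and repeat until only single sites remain. This takes at most $\ell+1$ rounds. The sets divided in one round are disjoint. By (2), the last terms in (4) therefore add up to at most $2N\ell$ in each round. By (2) again, the terms (5) add up to at most $2N$. Thus

$$
T(A_0)\le2N\ell(\ell+1)+2N.
$$

Apply (3) once more, with all $N$ products, and include the $N$ weights. The number of parameters is at most

$$
(q-1)N(2\ell^2+3\ell+3)\le2(q-1)N(\ell+1)^2 .
$$

This is the stated bound. ∎

Related halving arguments, and bases chosen along a binary tree of sites, occur in polynomial identity testing [14, 15]. Here the splitting theorem is what bounds the total cost of each round.

**Case 3. A sum of products with generic couplings**

The Hamiltonian is linear in its couplings, so shortest representations of $H(J)$, $H(J')$ and $H(J+J')$ combine into an identity. Lemma 3 does not control common factors. They turn out to contain no parameters, because any two of the three sets of couplings are independent.

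**Theorem 4.** *For any family (1) and generic $J$, the number $R=R(H(J))$ satisfies*

$$
m\le3(q-1)\,R\log^2(6R). \tag{6}
$$

*In particular, an Ising Hamiltonian with $m$ generic couplings satisfies*

$$
\frac{m}{3\log^2(6m)}\le R_*(H)\le R(H)\le m. \tag{7}
$$

*Proof.* Choose $J'$ so that the $2m$ coordinates of $J$ and $J'$ are algebraically independent, and put $J''=J+J'$. Any two of $J,J',J''$ together consist of $2m$ algebraically independent numbers.

It follows that any two of the fields $K_J,K_{J'},K_{J''}$ meet in $\overline{\mathbb Q}$. Indeed, if two of them shared a transcendental element, they would together have transcendence degree at most $2m-1$.

Take a shortest representation of each of the three Hamiltonians over its own field. Each has $R$ products. Substituting them into

$$
H(J)+H(J')-H(J'')=0
$$

gives a vanishing sum of $3R$ products. Partition it into minimal identities, of sizes $N_1,\dots,N_c$.

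A shortest representation has no vanishing subsum. Each minimal identity therefore contains products from at least two of the three representations. At an inactive site of that identity, the common factor has coordinates in two of the three fields, so these coordinates are algebraic numbers.

By Lemma 3, all the weights and factors together contain at most

$$
\sum_{j=1}^c2(q-1)N_j\log^2(2N_j)\le6(q-1)R\log^2(6R)
$$

parameters. They determine the coordinates of $H(J)$ and $H(J')$. Since the $P_e$ are linearly independent and algebraic, each coupling in $J$ and $J'$ is a $\overline{\mathbb Q}$-linear combination of those coordinates. So there are at least $2m$ parameters, which proves (6).

For an Ising Hamiltonian, apply (6) with $q=2$ to every reordering of the microstates. If $R\le m$, then $\log(6R)\le\log(6m)$ and the lower bound in (7) follows. If $R>m$, it is immediate. The upper bound uses one product per coupling. ∎

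One logarithm in (7) is necessary. Take all $m=2^n$ monomials in the spins. For $n\ge5$, a generic tensor in $(\mathbb C^2)^{\otimes n}$ has rank $\lceil2^n/(n+1)\rceil$ [16]. For this family,

$$
R(H)=\left\lceil\frac{m}{1+\log m}\right\rceil .
$$

The theorem also covers quantum spins. With $q=4$, a combination of $m$ distinct Pauli strings with generic coefficients needs at least $m/(9\log^2(6m))$ Kronecker products.

Finally, the proof works with $\overline{\mathbb Q}$ replaced by any countable algebraically closed subfield of $\mathbb C$. Take one that contains the coordinates of a basis of a given subspace. This gives the following analogue of Flanders' theorem.

**Corollary 5.** *If every tensor in a linear subspace of $(\mathbb C^q)^{\otimes n}$ has rank at most $R$, where $R\ge1$, then the subspace has dimension at most $3(q-1)R\log^2(6R)$, for every $n$.*

## 4. Free spins in a magnetic field

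Consider $H=-\sum_{i=1}^nh_iS_i$ with all $h_i\ne0$. In the original order, $R(H)=n$. This is the known rank of the W state [17], and it follows by the substitution method [10]. Some product has a factor $S_n-\lambda$. Setting $S_n=\lambda$ removes that product and leaves the same Hamiltonian on $n-1$ spins, plus a constant. Induction, allowing such a constant, completes the argument.

Reordering does better. For two spins, the change of labels $(S_1,S_2)\mapsto(S_1,S_1S_2)$ permutes the four microstates and gives

$$
h_1S_1+h_2S_2\ \sim\ S\otimes(h_1I+h_2S),
$$

where $\sim$ denotes similarity. For even $n$ we obtain

$$
H\sim-\bigoplus_{k=1}^{n/2}S\otimes(h_{2k-1}I+h_{2k}S). \tag{8}
$$

For odd $n$, the unpaired spin adds one more summand. Hence $R_*(H)\le\lceil n/2\rceil$. The next theorem shows that no reordering, however complicated, can do better.

**Theorem 6.** *If an Ising Hamiltonian with generic couplings has $L$ distinct energy levels, then*

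$$
R_*(H)\ge\tfrac12\log L .
$$

*Proof.* Fix a reordering and a shortest representation over $K_J$, with $R$ products. The reordered $P_e$ are $\pm1$-valued functions of the microstate $\sigma$. Since $J$ is generic, $L$ is the number of distinct sign patterns $(P_1(\sigma),\dots,P_m(\sigma))$.

Start with $F=\overline{\mathbb Q}$. Suppose a surviving product has a factor $S_i-\lambda$ with $\lambda\notin F$, at a site not yet used. Substitute $S_i=\lambda$, discard the products that vanish, and replace $F$ by the algebraic closure of $F(\lambda)$. Repeat while this is possible.

The process stops after $d\le R$ steps. The substituted numbers $\lambda_1,\dots,\lambda_d$ are algebraically independent, and $F(J)$ has transcendence degree $m-d$ over $F$. At most $R-d$ products survive, and their remaining factors are defined over $F$. They span a space $W$ that is defined over $F$ and has dimension at most $R-d$.

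Let $\Phi_\lambda$ be the linear map that sends $x\in\mathbb C^m$ to the polynomial $H(x)$ after these substitutions. The space $\Phi_\lambda^{-1}(W)$ is defined over $F$ and contains $J$. Its dimension is therefore at least $m-d$, and

$$
\operatorname{rank}\Phi_\lambda\le\dim W+d\le R.
$$

The minors of $\Phi_\lambda$ of size $R+1$ are polynomials in $\lambda_1,\dots,\lambda_d$ with rational coefficients. By algebraic independence they vanish identically. The same rank bound thus holds when the $d$ chosen spins are given any values $\pm1$.

For each of these $2^d$ assignments, the restrictions of $P_1,\dots,P_m$ span a space of dimension at most $R$. At most $R$ of them then determine the others, so at most $2^R$ sign patterns occur. Altogether $L\le2^{d+R}\le4^R$. ∎

Free spins in generic fields have $2^n$ energy levels. Theorem 6 and (8) therefore give

$$
R_*(H)=\lceil n/2\rceil .
$$

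## 5. The 1-d Ising model

In Cases 1–4 we take $n\ge4$ and assume that all bonds $J_i$ are nonzero.

**Case 1. Open chain**

Let $H=-\sum_{i=1}^{n-1}J_iS_iS_{i+1}$. The usual bond variables $S_1S_2,\dots,S_{n-1}S_n$, together with $S_n$, label the microstates. In these variables the chain consists of $n-1$ free spins and one spin that does not appear in $H$. For five spins, (8) gives

$$
H\sim-\Bigl[\bigl(S\otimes(J_1I+J_2S)\bigr)\oplus\bigl(S\otimes(J_3I+J_4S)\bigr)\Bigr]\otimes I .
$$

For $n$ spins we obtain $\lceil(n-1)/2\rceil$ products. With generic bonds there are $2^{n-1}$ energy levels, so Theorem 6 gives

$$
R_*(H)=\lfloor n/2\rfloor .
$$

The partition function is still immediate, because $\operatorname{Tr}e^{A\oplus B}=\operatorname{Tr}e^A\operatorname{Tr}e^B$. A paired block contributes $4\cosh(\beta J_{2k-1})\cosh(\beta J_{2k})$, and we recover $Z=2^n\prod_i\cosh(\beta J_i)$.

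**Case 2. Closed chain**

Add the bond $-J_nS_nS_1$. Both changes of labels used in Case 1 send monomials to monomials, so this bond costs one further product. There are again $2^{n-1}$ levels for generic bonds. Hence

$$
\lfloor n/2\rfloor\le R_*(H)\le\lfloor n/2\rfloor+1 .
$$

**Case 3. Open chain in a magnetic field**

Now let

$$
H=-\sum_{i=1}^{n-1}J_iS_iS_{i+1}-\sum_{i=1}^nh_iS_i ,
$$

with arbitrary fields, possibly zero. The fields cost no extra products and require no similarity transformation. For four spins with $J_i=1$ and $h_i=h$,

$$
-H=(S_1+h^2)(S_2+h)+(S_2+h+1)(S_3+h-h^2)+(S_3+h)(S_4-1).
$$

For the general chain, put $\alpha=h_1/J_1$, $\gamma=h_4/J_3$ and

$$
u=\alpha+1,\qquad v=\gamma u-\frac{\alpha h_2+\gamma h_3}{J_2},\qquad
a=\frac{h_2-J_2v}{J_1},\qquad b=\frac{h_3-J_2u}{J_3}.
$$

Then

$$
\begin{aligned}
-H={}&(S_1+a)(J_1S_2+h_1)+J_2(S_2+u)(S_3+v)\\
&+(J_3S_3+h_4)(S_4+b)+\sum_{i=4}^{n-1}(J_iS_i+h_{i+1})S_{i+1}.
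\end{aligned} \tag{9}
$$

Indeed, $a$ and $b$ make the coefficients of $S_2$ and $S_3$ correct. The constant term is $\alpha h_2+\gamma h_3+J_2(v-\gamma u)=0$. Formula (9) has $n-1$ products. Grouping the odd and the even bonds writes it as the ordinary sum of two Kronecker sums.

**Theorem 7.** *The open chain in arbitrary fields has $R(H)=n-1$.*

*Proof.* Take a representation with $R$ products. Let $U_j$ be the span of the products of their first $j$ factors, with $U_0=\mathbb C$. Then $\dim U_j\le R$. We use two observations.

(a) Differentiate $H$ with respect to any of the spins after site $j$, and then set all spins after site $j$ to zero. The result lies in $U_j$.

(b) If $1,S_j\in U_j$, then $\dim U_j>\dim U_{j-1}$. To see this, choose a number $c$ that is not a root of any factor at site $j$. Setting $S_j=c$ maps $U_j$ onto $U_{j-1}$ and annihilates $S_j-c$.

Let $1\le j\le n-2$. Differentiating with respect to $S_{n-1}$ and $S_n$ gives $-J_{n-1}$, so $1\in U_j$. Applying (a) to the derivative with respect to $S_{j+1}$ gives $-J_jS_j-h_{j+1}$, so $S_j\in U_j$. By (b),

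$$
R\ge\dim U_{n-2}\ge n-1 .
$$

Formula (9) attains this bound. ∎

**Case 4. Closed chain in a magnetic field**

With $S_{n+1}=S_1$, each bond absorbs one field:

$$
H=-\sum_{i=1}^nS_i\,(h_i+J_iS_{i+1}). \tag{10}
$$

**Theorem 8.** *The closed chain in arbitrary fields has $R(H)=n$.*

*Proof.* Define $U_j$ as before. The same derivatives show that $1,S_j\in U_j$ for $1\le j\le n-2$.

Apply (a) with $j=2$ to $\partial H/\partial S_n$. Since $n\ge4$, this gives $-J_nS_1-h_n$, so $S_1\in U_2$. Applying (a) to $H$ itself then shows that $S_1S_2\in U_2$. Thus $\dim U_2=4$, and (b) gives

$$
R\ge\dim U_{n-2}\ge4+(n-4)=n .
$$

Formula (10) attains this bound. ∎

Theorems 7 and 8 include the uniform chains of [4]. With generic bonds and fields, both chains have $2^n$ levels. Theorem 6 then shows that no reordering can bring the count below $n/2$.

**Case 5. Long-range chain**

Finally, let every pair interact:

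$$
H=-\sum_{i<j}J_{ij}S_iS_j .
$$

An example is $J_{ij}=g_{ij}/|i-j|^{\alpha}$ with independent Gaussian $g_{ij}$. This is the 1-d spin glass of Kotliar, Anderson and Stein [18]. For $\alpha=0$ it is the Sherrington–Kirkpatrick model [19], up to normalization. Theorem 4 with $m=n(n-1)/2$ gives the following result.

**Corollary 9.** *For generic couplings, and hence almost surely in these models,*

$$
\frac{n(n-1)}{6\log^2(3n^2)}\le R_*(H)\le R(H)\le\frac{n(n-1)}2 .
$$

The improvement over the linear bounds is asymptotic. With these constants it begins at several thousand spins. For generic $p$-spin interactions with $p$ fixed, the same theorem gives a lower bound of order $n^p/\log^2n$, whereas counting parameters gives order $n^{p-1}$.

Some hypothesis on the couplings is necessary. If all $J_{ij}$ are equal, $H$ is a multiple of the coefficient of $\varepsilon^2$ in $\prod_i(1+\varepsilon S_i)$. Interpolation then gives $R(H)\le n+1$.

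It is also essential that the representation is exact. Diagonalize the real symmetric coupling matrix, so that $J_{ij}=\sum_{k=1}^n\mu_ku_{ki}u_{kj}$ for $i<j$. Put $E_k(\varepsilon)=\prod_i(1+\varepsilon u_{ki}S_i)$. The finite-difference device of Beylkin and Mohlenkamp [7] gives

$$
H=-\lim_{\varepsilon\to0}\sum_{k=1}^n\mu_k\,
\frac{E_k(\varepsilon)+E_k(-\varepsilon)-2I}{2\varepsilon^2}.
$$

Thus $H$ is a limit of sums of $2n+1$ products. No lower bound that survives limits, such as the rank of a reshaped matrix, can exceed $2n+1$. Such methods therefore cannot prove Corollary 9.

## 6. Conclusions

We have found the shortest Kronecker representations of the open and closed Ising chains in their original ordering, for all nonzero bonds and all fields. In a field, they use about half as many products as the formulas of [4] and need no similarity transformation. In zero field, reordering halves the count. For generic bonds the result is then optimal for the open chain and within one product of optimal for the closed chain.

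For general interactions, $m$ generic couplings require between $m/(3\log^2(6m))$ and $m$ products, on any lattice and in any ordering of the microstates. An exact representation of this kind can therefore save at most a polylogarithmic factor over listing the interactions one by one.

We have not determined whether the square of the logarithm in Theorem 4 can be replaced by its first power, which would be sharp. Our bounds under reordering also assume generic couplings. They do not cover uniform or $\pm J$ models.
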